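\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\renewcommand*{\theclaim}{\Alph{claim}}
\newcommand{\lid}{\chi_{\rm lid}}

\title{Locally identifying colorings of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex coloring of a graph is \emph{locally identifying} if adjacent vertices with different closed neighborhoods have different sets of colors on their closed neighborhoods. Esperet, Gravier, Montassier, Ochem and Parreau conjectured in 2012 that every chordal graph with clique number $\omega$ has such a coloring with $2\omega$ colors, and they verified this for $k$-trees, interval graphs and split graphs. We prove the conjecture. The bound is attained for every $\omega\ge 2$, and the coloring can be found in polynomial time. Our starting point is the form of Bondy's theorem on induced subsets that Chakraborty, Foucaud, Henning and Lehtil\"a used for identifying codes in triangle-free graphs. We extend it to a setting in which each color that we may spend is available only to a prescribed set of vertices.
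\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N[v]$ for the closed neighborhood of a vertex $v$, and we call two vertices \emph{twins} if their closed neighborhoods are equal. A \emph{locally identifying coloring}, or \emph{lid-coloring}, of a graph $G$ is a proper coloring $c$ such that $c(N[u])\ne c(N[v])$ for every edge $uv$ whose ends are not twins. The least number of colors in a lid-coloring is denoted by $\lid(G)$. A graph is \emph{chordal} if it has no induced cycle of length at least~$4$. The chromatic number $\chi(G)$ of a chordal graph equals its clique number $\omega(G)$.

Lid-colorings were introduced by Esperet, Gravier, Montassier, Ochem and Parreau~\cite{EGMOP} as a coloring counterpart of identifying codes~\cite{KCL}. They showed that $\lid$ is not bounded by any function of $\chi$ on perfect graphs, and they proposed that chordal graphs behave much better.

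\begin{conjecture}[\cite{EGMOP}]\label{conj}
Every chordal graph $G$ satisfies $\lid(G)\le 2\chi(G)$.
\end{conjecture}

The conjecture is proved in~\cite{EGMOP} for $k$-trees, interval graphs and split graphs. Foucaud, Honkala, Laihonen, Parreau and Perarnau~\cite{FHLPP} bounded $\lid$ in terms of the maximum degree, for all graphs and for chordal graphs. Gon\c{c}alves, Parreau and Pinlou~\cite{GPP} proved that $\lid$ is bounded on every class of bounded expansion, so on chordal graphs it is bounded by some function of $\omega$. To our knowledge, no bound linear in $\omega$ was known for all chordal graphs. Our main result is that Conjecture~\ref{conj} is true.

\begin{theorem}\label{thm:main}
If $G$ is a chordal graph, then $\lid(G)\le 2\omega(G)$.
\end{theorem}

The bound is best possible for every $\omega(G)\ge 2$; see Proposition~\ref{prop:tight}.

The proof combines two earlier ideas. The first underlies the coloring of $k$-trees in~\cite{EGMOP}. As we walk down a clique tree, each vertex keeps one color out of its neighborhood, and that color goes to the vertex that replaces it in the current clique. This distinguishes the departed vertex from those that remain. The second is the tool with which Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL} complete partial identifying codes: a set $X$ of vertices that is still unseparated can be separated by $|X|-1$ objects taken from any supply that separates it. This generalizes a theorem of Bondy~\cite{Bondy}, which was also used for split graphs in~\cite{EGMOP}.

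A clique of size $\omega$ leaves only $\omega$ further colors, and each of the two ideas may need almost all of them. They also compete for vertices, since the only vertex that separates two others may be needed as a replacement. We deal with the first difficulty by a version of Bondy's theorem with restricted availability (Lemma~\ref{lem:host}). We deal with the second by exempting some vertices from acting as replacements, and letting later vertices act for them.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:prelim} contains the separation lemmas, our notation for clique trees, and the extremal examples. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries and known results}\label{sec:prelim}

\subsection{Separating sets}

A set $M$ of vertices \emph{separates} $u$ and $v$ if it meets exactly one of $N[u]$ and $N[v]$. A vertex $w$ is a \emph{separator} of $u$ and $v$ if $\{w\}$ separates them. The next lemma is \cite[Lemma~4]{CFHL} with sets in place of single vertices, and it has the same proof.

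\begin{lemma}[\cite{Bondy,CFHL}]\label{lem:bondy}
Let $X$ be a nonempty set of vertices. Suppose that each pair $u,v$ of non-twins in $X$ is given a set $M(u,v)$ that separates it. Then we can select at most $|X|-1$ of these pairs so that every pair of non-twins in $X$ is separated by the set of a selected pair.
\end{lemma}

\begin{proof}
While some pair of non-twins is unseparated, select it. Each selection strictly refines the partition of $X$ into classes of mutually unseparated vertices, which can happen at most $|X|-1$ times.
\end{proof}

In the following lemma, one should think of the index $i$ as a color that can be kept away from the elements of $Z_i$ only. The color is either used to separate $Z_i$ from its complement, or is handed to a part inside $Z_i$. Each part receives enough colors to apply Lemma~\ref{lem:bondy}.

\begin{lemma}\label{lem:host}
Let $Y$ be a nonempty finite set, and let $(Z_i)_{i\in I}$ be a family of $|Y|-1$ sets with a system of distinct representatives in $Y$. Then there are a partition $\mathcal P$ of $Y$ and pairwise disjoint subsets $I_0$ and $I_P$ $(P\in\mathcal P)$ of $I$ such that the following hold.
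\begin{enumerate}
\item[(a)] For any two elements in different parts, some $Z_i$ with $i\in I_0$ contains exactly one of them.
\item[(b)] For every $P\in\mathcal P$, we have $|I_P|=|P|-1$, and $P\subseteq Z_i$ for all $i\in I_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|Y|$. If $Y\subseteq Z_i$ for all $i\in I$, take $\mathcal P=\{Y\}$ and $I_Y=I$. Otherwise, let $z$ be the element of $Y$ that is not a representative.

We may assume that $z\notin Z_i$ for some $i$. Indeed, if $z$ lies in every set, choose $i$ and $y\in Y\setminus Z_i$. Then $y$ represents some set. We let $z$ represent that set instead, and $y$ takes the role of $z$.

Put $Y_1=Y\cap Z_i$ and $Y_2=Y\setminus Z_i$. The representative of $Z_i$ is in $Y_1$, and $z\in Y_2$. Hence, for $r\in\{1,2\}$, exactly $|Y_r|-1$ indices other than $i$ have their representative in $Y_r$. Apply the induction hypothesis to $Y_r$ and these indices, combine the two outcomes, and add $i$ to $I_0$.
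\end{proof}

\subsection{Clique trees}\label{sec:trees}

Let $G$ be a connected chordal graph. Its maximal cliques are the nodes of a \emph{clique tree}, in which the cliques containing any given vertex form a subtree~\cite{Gavril}. We root this tree. The \emph{batch} of a maximal clique is the set of its vertices that are not in its parent; the batch of the root is the whole root clique. The batches are nonempty and partition $V(G)$, and we identify them with the nodes of the clique tree. We write $K_C$ for the clique with batch $C$, and $S_C=K_C\setminus C$. A batch $B$ is \emph{older} than $C$, and $C$ is \emph{younger} than $B$, if $B$ is a proper ancestor of $C$. For each non-root batch $C$, we fix a vertex $p_C$ of the parent clique that is not in $K_C$. It is adjacent to every vertex of $S_C$ and to no vertex of $C$.

We also need a rooted tree $T$ on $V(G)$. Arrange each batch as a path, and make its first vertex a child of the last vertex of the parent batch. We write $u\le x$ if $u$ lies on the path of $T$ from the root to $x$; the words \emph{earlier} and \emph{later} refer to this order. A vertex $u\le x$ is \emph{alive at $x$} if $u\in N[x]$, and \emph{dead at $x$} otherwise. The following facts are immediate from the subtree property, and we use them without further mention.

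\begin{observation}
The following hold.
\begin{enumerate}
\item[(a)] Adjacent vertices are comparable in $T$.
\item[(b)] If $u\le x\le y$ and $u$ is alive at $y$, then $u$ is alive at $x$.
\item[(c)] The vertices alive at $x$ form a clique. If $x$ is the last vertex of a batch $C$, this clique is $K_C$.
\item[(d)] Every separator of two vertices of a batch $C$ lies in a younger batch.
\item[(e)] If exactly one end of an edge lies in $C$ or in a younger batch, then the other end lies in $S_C$.
\end{enumerate}
\end{observation}

\begin{observation}\label{obs:subtrees}
If every node of a rooted tree lies in at most $q$ members of a family of subtrees, then the subtrees can be colored with $q$ colors so that intersecting subtrees get different colors.
\end{observation}

For Observation~\ref{obs:subtrees}, color the subtrees greedily in order of the depth of their top nodes.

\subsection{Extremal chordal graphs}

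We include the known lower bound for completeness.

\begin{proposition}[\cite{EGMOP}]\label{prop:tight}
For every $k\ge2$, there is a chordal graph $G$ with $\omega(G)=k$ and $\lid(G)=2k$.
\end{proposition}

\begin{proof}
Take the interval graph on $\{1,\dots,2k\}$ in which $i$ and $j$ are adjacent when $0<|i-j|<k$. The set $N[1]=\{1,\dots,k\}$ is a clique, and $N[i+1]=N[i]\cup\{i+k\}$ for $1\le i<k$. So a lid-coloring gives distinct colors to $1,\dots,2k-1$ and, by symmetry, to $2,\dots,2k$. These two sets are $N[k]$ and $N[k+1]$, so $1$ and $2k$ also get distinct colors.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\noindent\textbf{Theorem~\ref{thm:main}.} If $G$ is a chordal graph, then $\lid(G)\le 2\omega(G)$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.} We may assume that $G$ is connected. Let $k=\omega(G)$, and use the notation of Section~\ref{sec:trees}. We first decide which vertices may be forced to share a color. We then create \emph{tokens}, each of which stands for a color that some vertices see and others do not. Finally, we show that no maximal clique needs more than $2k$ colors for its vertices and its tokens.

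\medskip
\noindent\textbf{Services.} Going down $T$, we let each vertex $x$ \emph{serve} at most one vertex that is dead at $x$. We say that $x$ serves a set if it serves a member of that set. A vertex is \emph{available} at $x$ if it is dead at $x$ and no vertex earlier than $x$ serves it. We order the vertices dead at $x$ by the first vertex of the path to $x$ at which they are dead, and we break ties by a fixed linear order of $V(G)$. This gives a meaning to the \emph{most recently dead} member of a set.

A batch $C$ is \emph{urgent} at $x$ if
\begin{enumerate}
\item[(U1)] some vertex of $C$ is dead at $x$ and alive at every earlier vertex that serves $C$, and
\item[(U2)] some vertex of $C$ is alive at $x$ and at no child of $x$.
\end{enumerate}
The vertex in (U1) is available at $x$. If no vertex is available, then $x$ serves nothing. If some batch is urgent, then $x$ serves the youngest urgent batch. Otherwise, $x$ serves the oldest batch that has an available vertex. Within the chosen batch, $x$ serves the most recently dead available vertex.

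A vertex is \emph{waiting} at $x$ if it is dead at $x$ and no vertex $y\le x$ serves it. Let $W(x)$ be the set of these vertices.

\begin{claim}\label{c:service}
The following hold.
\begin{enumerate}
\item[(a)] At every vertex $x$, at most $k$ vertices are alive or waiting.
\item[(b)] If $x$ serves a batch $C$ and a vertex of an older batch is waiting at $x$, then $C$ is urgent at $x$.
\item[(c)] Any two non-twins in a batch $C$ have a separator that serves $C$ or a younger batch.
\end{enumerate}
\end{claim}

\begin{proof}
If $x$ serves nothing, then $W(x)=\emptyset$ and (a) holds. Otherwise, the set of alive or waiting vertices gains $x$ and loses the vertex served by $x$, so (a) follows by induction. Part (b) is immediate from the rule.

For (c), name the two vertices $u$ and $v$ so that $u$ is alive and $v$ is dead at some vertex $x$, and take such an $x$ as late as possible. Then $u$ is alive at no child of $x$. If $v$ is dead at an earlier vertex serving $C$, that vertex is the required separator. If not, then $C$ is urgent at $x$, and $x$ serves $C$ or a younger batch.
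\end{proof}

\begin{claim}\label{c:groups}
Every batch $C$ can be partitioned into sets, called \emph{groups}, with the following properties.
\begin{enumerate}
\item[(a)] If $x$ serves a group, then all members of that group are dead at $x$.
\item[(b)] If $u,v\in C$ lie in different groups, then there is a group $g\subseteq C$ such that exactly one of $u$ and $v$ is alive at some vertex serving $g$.
\end{enumerate}
\end{claim}

\begin{proof}
Given a partition of $C$, let the \emph{row} of $v\in C$ be the set of parts $g$ such that $v$ is alive at some vertex serving $g$. We maintain the property that the members of each part have a common row, and that this row does not contain the part. The partition into singletons has this property. If two parts have the same row, we merge them. Their row contains neither of them, and equal rows stay equal after a merge, so the property is preserved. When no merge is possible, (a) and (b) hold.
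\end{proof}

\noindent\textbf{Exempt vertices.} Let $u,v$ be non-twins in the same group of a batch $C$. We call the pair \emph{outer} if one of its separators serves a batch younger than $C$. In that case, $w(u,v)$ denotes such a separator that is minimal in $T$. Otherwise the pair is \emph{inner}. By Claim~\ref{c:service}(c), an inner pair has a separator that serves $C$, and $w(u,v)$ denotes such a separator that is minimal in $T$.

\begin{claim}\label{c:fresh}
If $w=w(u,v)$ serves a group $h$, then no vertex earlier than $w$ serves $h$.
\end{claim}

\begin{proof}
Say that $u$ is alive and $v$ is dead at $w$, and let $D$ be the batch containing $h$. We first check that (U1) holds for $D$ at $w$. If the pair is inner, then $v$ is the required vertex, by the minimality of $w$. If it is outer, then $v$ is waiting at $w$ by Claim~\ref{c:groups}(a), and so $D$ is urgent by Claim~\ref{c:service}(b).

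Since $w$ serves the most recently dead available vertex of $D$, this member of $h$ is alive at every earlier vertex serving $D$. The claim now follows from Claim~\ref{c:groups}(a).
\end{proof}

Some of the vertices $w(u,v)$ will be declared \emph{exempt}. For each exempt vertex $w$, we record one pair $u,v$ with $w=w(u,v)$. We begin by declaring $w(u,v)$ exempt for every inner pair. Some vertices with outer pairs will be added when we create the tokens. Claims~\ref{c:s} to~\ref{c:separate} hold for every such choice.

For an exempt vertex $w$, let $s(w)$ be the most recently dead member, at $w$, of the group that contains its recorded pair. That group has a member alive at $w$, so $s(w)$ is waiting at $w$.

\begin{claim}\label{c:s}
Let $w$ be exempt.
\begin{enumerate}
\item[(a)] If $w'>w$ is exempt, then $s(w')\ne s(w)$.
\item[(b)] If $x>w$ serves $s(w)$, then a vertex earlier than $x$ serves the group of $s(w)$. In particular, $x$ is not exempt.
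\end{enumerate}
\end{claim}

\begin{proof}
Let $u,v$ be the pair of $w$, where $u$ is alive at $w$, and let $g$ be their group.

For (a), we may assume that the pair $u',v'$ of $w'$ lies in $g$, with $u'$ alive at $w'$. It suffices to find a member of $g$ that is alive at $w$ and dead at $w'$. Suppose that $u,v$ is inner and $u',v'$ is outer. Then $w'$ does not separate $u$ and $v$, so $u$ is such a member. In all other cases, the definition of $w(u',v')$ implies that $w$ does not separate $u'$ and $v'$. Then $v'$ is such a member.

For (b), Claim~\ref{c:groups}(a) shows that $u$ is dead at $x$. It died more recently than $s(w)$, so it was served before $x$. By Claim~\ref{c:fresh}, the vertex $x$ is not exempt.
\end{proof}

\noindent\textbf{Showing groups.} Going down $T$ again, we let each vertex \emph{show} at most one group. A group is \emph{closed} at $x$ if some vertex $y\le x$ shows it, and \emph{open} otherwise. It is \emph{overdue} at $x$ if it is open at $x$ and some $y\le x$ serves it. Each overdue group has a vertex as its \emph{sponsor}. The assignment of sponsors is inherited from the parent of $x$ and then updated, and a group loses its sponsor when it is shown. Statements about the situation at $x$ refer to the moment after this update.

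A vertex that serves nothing shows nothing. If $x$ serves a member $y$ of a group $g$, we apply the following rules.
\begin{enumerate}
\item[(R1)] If $x$ is exempt, then $x$ shows nothing, and $s(x)$ becomes the sponsor of $g$.
\item[(R2)] If $x$ is not exempt and $g$ has not been shown earlier, then $x$ shows $g$. If $y$ was the sponsor of a group $h$, then the former sponsor of $g$ becomes the sponsor of $h$.
\item[(R3)] If $x$ is not exempt and $g$ has been shown earlier, then $x$ shows the group sponsored by $y$, if there is one.
\end{enumerate}

\begin{claim}\label{c:sponsor}
The rules are well defined, and the following hold at every vertex $x$.
\begin{enumerate}
\item[(a)] Each overdue group is served by exactly one vertex $y\le x$ and has exactly one sponsor. Different groups have different sponsors. Each sponsor is waiting, and equals $s(w)$ for some exempt $w\le x$.
\item[(b)] The sponsor of a group $h$ lies in the batch of $h$ or in an older batch. In the first case, the group of the sponsor is not served at or before the vertex that served $h$.
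\end{enumerate}
\end{claim}

\begin{proof}
We use induction down $T$. In (R1), the group $g$ is served for the first time by Claim~\ref{c:fresh}, and $s(x)$ is not yet a sponsor by Claim~\ref{c:s}(a). The vertex $y$ is not a sponsor, by Claim~\ref{c:s}(b). Part (b) holds for $g$, because $x$ serves the batch of its pair or a younger one, and the group of $s(x)$ has a member alive at $x$.

In (R2), suppose that $y$ sponsors $h$. By Claim~\ref{c:s}(b), the group $g$ was served earlier, so it was overdue and had a sponsor $y^*$. By (b), we have $g\ne h$. Applying (b) to $h$ and $y$, and then to $g$ and $y^*$, gives (b) for $h$ and $y^*$. In the remaining cases no new sponsor is assigned, and a sponsor that stops waiting has its group shown.
\end{proof}

Let $M_g$ be the set of vertices that show $g$. No two vertices of $M_g$ are comparable in $T$, and each of them is equal to or later than a vertex serving $g$. The nonempty sets $M_g$, together with the singletons formed by the remaining vertices, partition $V(G)$ into independent sets, which we call \emph{bundles}. Every exempt vertex forms a bundle on its own.

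\begin{claim}\label{c:separate}
Two vertices in different groups of a batch $C$ are separated by $M_g$ for some group $g\subseteq C$, or by an exempt vertex that serves $C$.
\end{claim}

\begin{proof}
By Claim~\ref{c:groups}(b), we can name them $u$ and $v$ and choose $g$ so that $u$ is alive at a vertex $x$ serving $g$, while $v$ is dead at every vertex serving $g$. Take $x$ minimal. If $x$ is exempt, we are done. Otherwise $x\in M_g$ by (R2), and $v$ is dead at every vertex of $M_g$.
\end{proof}

A vertex is \emph{clear} of a group $g$ if $g$ is open at every vertex where it is alive. If $y$ is clear of $g$, then $N[y]\cap M_g=\emptyset$. If $y$ lies in the batch of $g$ and is not clear of $g$, then $N[y]$ meets $M_g$. A batch $C$ is \emph{settled} at $x$ if every vertex that is dead at $x$ and lies in $C$ or in an older batch has its group closed at $x$. By Claim~\ref{c:sponsor}, we have the following.
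\begin{equation}\label{eq:settled}
\parbox{0.85\textwidth}{If $C$ is not settled at $x$, then a vertex of $C$ or of an older batch is waiting at $x$.}
\end{equation}

\medskip
\noindent\textbf{Tokens.} A \emph{token} of a batch $C$ consists of a nonempty set of \emph{avoiders}, lying in $C$ or in younger batches, and a possibly empty set of \emph{witnesses}. If there are witnesses, we require that they lie in one bundle, and that this bundle is disjoint from $N[y]$ for every avoider $y$. A token \emph{resolves} an edge $yy'$ if $y$ is an avoider and $N[y']$ contains a witness.

We create the tokens one batch at a time, treating each batch after all older ones. Each token of $C$ will have its own \emph{host}, a vertex of $C$, with the possible exception of one \emph{entry token}.

While treating $C$, we declare exempt only vertices that serve batches younger than $C$. This causes no circularity. By the rules and Claim~\ref{c:sponsor}(b), the set $M_g$ depends only on the exempt vertices that serve the batch of $g$ or an older batch, and on their recorded pairs. Hence, when we treat $C$, the sets $M_g$ are final for all groups of $C$ and of older batches.

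We maintain a partition of $V(G)$ into \emph{cells}, starting with the single cell $V(G)$, such that the following hold.
\begin{enumerate}
\item[(I1)] Every edge between different cells is resolved.
\item[(I2)] If a vertex $z$ of a treated batch is dead at $x$, and its batch is settled at $x$, then no vertex of the cell of $z$ is alive at $x$.
\end{enumerate}
To treat $C$, we take in turn each cell $Q$ that meets $C$ at the start of the treatment. We put $\Gamma=Q\cap S_C$ and carry out three steps.

\smallskip
\noindent\emph{Step 1: splitting the cell.} Call $v\in Q\cap C$ \emph{eligible} if no vertex of $\Gamma$ is clear of the group of $v$. The \emph{pattern} of $v$ is the set of vertices of younger batches at which $v$ is alive and $C$ is settled. As long as there is an eligible vertex, choose one, $v$, whose pattern is minimal under inclusion among the eligible vertices. Let $g$ be its group. Let $Z$ consist of the vertices of $Q$ that are clear of $g$ and lie in $C$ or in a younger batch; note that $v\in Z$. Create a token with host $v$, avoiders $Z$ and witnesses $M_g$. Make $Z$ a new cell, and continue with $Q\setminus Z$ in place of $Q$. We call $Z\cap C$ a \emph{piece} with \emph{base} $v$.

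\smallskip
\noindent\emph{Step 2: the remainder.} If $Q\cap C$ is still nonempty, then $\Gamma\ne\emptyset$, and so $C$ is not the root. We make $Q\cap C$ a piece as well, with an arbitrary base, and call it a \emph{remainder}. The entry token of $C$ has the vertices of all remainders of $C$ as avoiders and $p_C$ as its only witness. It is a token, since every vertex of $N[y]$ with $y\in C$ is comparable with $p_C$ and different from it. The base of a remainder will host no token.

\smallskip
\noindent\emph{Step 3: separating each piece.} Let $Y$ be a piece with base $v$. For $i\in Y\setminus\{v\}$, let $Z_i$ be the set of vertices of $Y$ that are clear of the group of $i$. Since $i\in Z_i$, Lemma~\ref{lem:host} applies. For each $i\in I_0$, create a token with host $i$, avoiders $Z_i$ and witnesses $M_g$, where $g$ is the group of $i$.

Now let $P\in\mathcal P$. To each pair in $P$ from different groups, assign the bundle given by Claim~\ref{c:separate}. To each pair $u,u'$ of non-twins in $P$ from the same group, assign the set $\{w(u,u')\}$. Select at most $|P|-1$ pairs by Lemma~\ref{lem:bondy}. If a selected pair $u,u'$ lies in one group and $w(u,u')$ is not yet exempt, declare it exempt and record this pair, which is necessarily outer. The set $M$ of each selected pair is now a bundle. Create a token for it, whose witnesses are the vertices of $M$ with a neighbor in $P$, and whose avoiders are the vertices of $P$ with no neighbor in $M$. Give these tokens distinct hosts in $I_P$.

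\begin{claim}\label{c:resolve}
Properties (I1) and (I2) are maintained. At the end, every edge whose ends are not twins is resolved.
\end{claim}

\begin{proof}
Consider a split in Step~1 and an edge $yy'$ with $y\in Z$ and $y'\in Q\setminus Z$. Either $y'\in\Gamma$, or $y'$ lies in $C$ or in a younger batch. In both cases $y'$ is not clear of $g$. So there is $x\in M_g$ such that $y'$ is alive at $x$ or $x<y'$. If $x<y'$, then $g$ is closed at the later of $y$ and $y'$, where $y$ is alive, which is impossible. Thus $x\in N[y']$, and (I1) is maintained.

Refining the cells preserves (I2) for previously treated batches. Let $y$ belong to the piece $Z\cap C$ with base $v$. If $v$ is dead and $C$ is settled at some vertex, then $g$ is closed there, and so $y$ is dead there. Hence the pattern of $y$ is contained in that of $v$. Suppose that some $x$ lies only in the pattern of $v$. By (I2), all of $\Gamma$ is alive at $x$, while the group of $y$ is closed at $x$. Then $y$ is eligible, contrary to the choice of $v$. So the patterns are equal. Therefore, if $y$ is dead and $C$ is settled at $x$, then $g$ is closed at $x$, and no vertex of $Z$ is alive at $x$.

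Next let $y$ belong to a remainder, and suppose that $y$ is dead and $C$ is settled at $x$. The group of $y$ is closed at $x$. Since $y$ is not eligible, some $z\in\Gamma$ is clear of this group, and so $z$ is dead at $x$. Property (I2) for $z$ gives (I2) for $y$.

Finally, consider an edge $zy$ between non-twins, where $z<y$ and $y\in C$. By (I1), we may assume that $z$ and $y$ lie in the same cell once $C$ has been treated. If $z\in S_C$, then $y$ lies in a remainder, and the entry token resolves the edge. If $z\in C$, then $z$ and $y$ lie in the same piece, and a token from Step~3 resolves it.
\end{proof}

\noindent\textbf{Counting tokens.} A token of $C$ is \emph{active} at a batch $A$ if $A$ is equal to or younger than $C$, and one of the following holds: an avoider lies in $K_{A'}$ for some $A'$ equal to or younger than $A$, or a witness lies in a batch younger than $A$. The batches at which a token of $C$ is active form a subtree of the clique tree with top node $C$.

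Fix a batch $A$, and let $t$ be its last vertex. In Claims~\ref{c:open} to~\ref{c:needy}, all vertices that serve or show lie on the path to $t$, and every status refers to $t$ unless another vertex is named.

\begin{claim}\label{c:open}
If a token with host $i$ is active at $A$, then the group of $i$ is open.
\end{claim}

\begin{proof}
Let $g$ be the group of $i$. Suppose that the token comes from Step~1 or from an index in $I_0$. Its avoiders are clear of $g$, and its witnesses form $M_g$. Either reason for being active implies that no vertex $x\le t$ shows $g$. Now suppose that $i\in I_P$. Either reason for being active implies that a vertex of $P$ is alive at $t$, and this vertex is clear of $g$ because $P\subseteq Z_i$.
\end{proof}

Call a batch equal to or older than $A$ \emph{rich} if it contains
\begin{enumerate}
\item[(i)] a waiting vertex that is not a sponsor, or whose group is closed; or
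\item[(ii)] a vertex whose group is open and that hosts a token that is not active at $A$.
\end{enumerate}
Call a batch \emph{needy} if one of its remainders has a vertex alive at $t$, while the group of the base of that remainder is closed.

\begin{claim}\label{c:rich}
Let $g$ be a group of a batch $C$ that has not been served but has a dead member, and let $y$ be its most recently dead member. If $t$ serves a batch younger than $C$, or if $y$ is alive at every vertex $x\le t$ that serves $C$, then $C$ is rich.
\end{claim}

\begin{proof}
The vertex $y$ is waiting, so we may assume that it is a sponsor. Then $y=s(w)$ for an exempt vertex $w\le t$ whose pair $u,v$ lies in $g$, with $u$ alive at $w$. By the choice of $y$, the vertex $u$ is still alive at $t$, so $t$ separates $u$ and $v$. If the pair were inner, then $t$ could not serve a younger batch, and $y$ would be dead at the vertex $w$, which serves $C$. Hence the pair is outer.

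Thus $w$ was declared exempt in Step~3, when we created a token with witness $w$ for a part $P$ containing $u$. The avoiders of this token are dead at $w$, so it is not active at $A$. The group of its host is open, since $u$ is clear of that group and alive at $t$. So (ii) holds.
\end{proof}

\begin{claim}\label{c:oldest}
If $B$ is the oldest batch with a waiting vertex, and $t$ serves a batch younger than $B$, then $B$ is rich.
\end{claim}

\begin{proof}
By (i) and Claim~\ref{c:rich}, we may assume that every waiting vertex of $B$ lies in an overdue group. Let $h$ be the overdue group of $B$ that was served last. Its sponsor is waiting and lies in $B$ or in an older batch, hence in $B$. The group of the sponsor is therefore overdue. By Claim~\ref{c:sponsor}(b), it was served later than $h$, a contradiction.
\end{proof}

\begin{claim}\label{c:needy}
There are at least as many rich batches as needy batches.
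\end{claim}

\begin{proof}
Let $C$ be needy. Take a remainder as in the definition, with a vertex $y$ alive at $t$ and with base $q$, and let $x\le t$ show the group $g$ of $q$. Since $q$ was not eligible, some $z\in S_C$ in the cell of $y$ is clear of $g$. At every vertex of the path from $x$ to $t$, the vertex $z$ is dead and $y$ is alive. By (I2) and~\eqref{eq:settled}, at each of these vertices some vertex of a batch older than $C$ is waiting. In particular, $C$ is not the oldest batch with a vertex waiting at $t$.

Let $x'\le t$ be the last vertex that serves $C$; it exists since $g$ has been served. We show that a vertex of an older batch is waiting at $x'$. We have just seen this if $x'\ge x$. If $x'<x$, then $g$ is overdue at $x'$. It is shown later without any further service of $C$, so its sponsor at $x'$ is served later than $x'$. This sponsor is waiting at $x'$ and is not in $C$, so it lies in an older batch.

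By Claim~\ref{c:service}(b), the batch $C$ is urgent at $x'$. Suppose that $x'\ne t$. By (U2), some $u\in C$ is alive at $x'$ and dead at $t$. The group of $u$ has not been served, and its most recently dead member is alive at $x'$. By Claim~\ref{c:rich}, the batch $C$ is rich.

So every needy batch is rich, except possibly the batch served by $t$. If that batch is needy, then the oldest batch with a waiting vertex is older than it. This oldest batch is rich by Claim~\ref{c:oldest}, and it is not needy.
\end{proof}

\begin{claim}\label{c:load}
At most $2k-|K_A|$ tokens are active at $A$.
\end{claim}

\begin{proof}
Let $O$ be the set of vertices $v\le t$ whose group is open at $t$. Each of them is alive, waiting or already served. By Claim~\ref{c:sponsor}(a), the served vertices of $O$ are as many as the sponsors, and all sponsors are waiting. Therefore
\[
|O|\le |K_A|+2|W(t)|-r_1,
\]
where $r_1$ is the number of batches satisfying (i).

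By Claim~\ref{c:open}, we can charge each active token with a host to that host, which lies in $O$. If the entry token of a batch is active, then one of its remainders has a vertex alive at $t$. Unless the batch is needy, the base of this remainder lies in $O$, and we charge the entry token to it. No vertex is charged twice, and each of the $r_2$ batches satisfying (ii) has an uncharged vertex in $O$. If $e$ is the number of needy batches, then the number of active tokens is at most
\[
|O|-r_2+e\le |K_A|+2|W(t)|-(r_1+r_2-e)\le |K_A|+2|W(t)|\le 2k-|K_A|.
\]
Here the second inequality follows from Claim~\ref{c:needy}, and the third from Claim~\ref{c:service}(a).
\end{proof}

\noindent\textbf{The coloring.} Form the bipartite graph between the tokens and $V(G)$ in which each token is joined to its witnesses, and call its components \emph{objects}. The vertices of $G$ in an object lie in a single bundle. The \emph{region} of an object consists of the batches $A$ such that one of its vertices lies in $K_A$ or one of its tokens is active at $A$. The subtree on which a token is active meets, or is adjacent to, the subtree of cliques containing any one of its witnesses. So each region is a subtree of the clique tree. By Claim~\ref{c:load}, each batch lies in at most $2k$ regions. Color the objects with $2k$ colors by Observation~\ref{obs:subtrees}, and let $c(v)$ be the color of the object containing $v$.

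Adjacent vertices lie in different bundles and in a common maximal clique, so $c$ is proper. Let $y$ be an avoider of a token $\tau$, and let $y'\in N[y]$. The vertex $y'$ is not in the object of $\tau$, and $\tau$ is active at the batch of any maximal clique containing $y$ and $y'$. Hence the color of the object of $\tau$ is missing from $c(N[y])$, while every witness of $\tau$ has this color. By Claim~\ref{c:resolve}, the coloring $c$ is locally identifying. This completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\medskip
A clique tree can be computed in polynomial time, and there are at most $2|V(G)|$ tokens. Each choice in the proof, including those in Lemmas~\ref{lem:bondy} and~\ref{lem:host}, is made among polynomially many vertices, pairs or groups by a condition that can be checked in polynomial time. Since $\lid(G)\ge\omega(G)$, we obtain the following.

\begin{corollary}
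A lid-coloring of a chordal graph $G$ with at most $2\omega(G)$ colors can be found in polynomial time. In particular, $\lid$ can be approximated within a factor of~$2$ on chordal graphs.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} and Proposition~\ref{prop:tight} show that, for every $k\ge 2$, the largest value of $\lid$ on chordal graphs with clique number $k$ is exactly $2k$. It would be interesting to know which chordal graphs attain this value, and whether they can be recognized in polynomial time.

A graph of treewidth $k-1$ is a subgraph of a chordal graph with clique number $k$. However, $\lid$ is not monotone under taking subgraphs, and our proof relies on every vertex being adjacent to the whole current clique. We therefore ask for the order of growth of the largest value of $\lid$ on graphs of given treewidth.

\begin{thebibliography}{9}

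\bibitem{Bondy}
J.~A. Bondy.
Induced subsets.
\emph{Journal of Combinatorial Theory, Series B}, 12:201--202, 1972.

\bibitem{CFHL}
D.~Chakraborty, F.~Foucaud, M.~A. Henning, and T.~Lehtil\"a.
Identifying codes in triangle-free graphs of bounded maximum degree.
arXiv preprint, 2024.

\bibitem{EGMOP}
L.~Esperet, S.~Gravier, M.~Montassier, P.~Ochem, and A.~Parreau.
Locally identifying coloring of graphs.
\emph{The Electronic Journal of Combinatorics}, 19(2):P40, 2012.

\bibitem{FHLPP}
F.~Foucaud, I.~Honkala, T.~Laihonen, A.~Parreau, and G.~Perarnau.
Locally identifying colourings for graphs with given maximum degree.
\emph{Discrete Mathematics}, 312:1832--1837, 2012.

\bibitem{Gavril}
F.~Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{Journal of Combinatorial Theory, Series B}, 16:47--56, 1974.

\bibitem{GPP}
D.~Gon\c{c}alves, A.~Parreau, and A.~Pinlou.
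Locally identifying coloring in bounded expansion classes of graphs.
\emph{Discrete Applied Mathematics}, 161:2946--2951, 2013.

\bibitem{KCL}
M.~G. Karpovsky, K.~Chakrabarty, and L.~B. Levitin.
On a new class of codes for identifying vertices in graphs.
\emph{IEEE Transactions on Information Theory}, 44:599--611, 1998.

\end{thebibliography}

\end{document}
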